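\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\val}{\operatorname{val}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathcal{R}}

\title{A short proof that refined Hodge strata \\ lie in Newton strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected reductive group over a $p$-adic field. By a theorem of Neupert, the Hodge points of $b\sigma, (b\sigma)^2, \ldots, (b\sigma)^N$ determine the Newton point of $b$ once $N$ exceeds a bound depending on the first of them. We deduce this from a single linear relation between the iterates of a vector, without the finiteness theorem of Rapoport and Zink. The resulting bound grows linearly with the first Hodge point. An example in $GL_5$ shows that this growth is necessary in general, contrary to a conjecture of Neupert.
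\end{abstract}

\section{Introduction}

Consider an abelian variety with additional structure in characteristic $p$. The Frobenius of its Dieudonn\'e module has the form $b\sigma$, where $b$ is a point of a reductive group $G$ with values in a discretely valued field $L$. The Hodge point $\mu(b)$ records the elementary divisors of this operator and the Newton point $\nu(b)$ records its slopes. The former is much easier to compute, so one would like to obtain the latter from finitely many Hodge points.

For Hilbert modular varieties, Goren and Oort \cite{GO} and Andreatta and Goren \cite{AG} constructed stratifications closely related to the Newton stratification. Neupert \cite{Ne} identified their strata as the loci where $b\sigma$ and $(b\sigma)^2$ have constant Hodge points. For any connected reductive $G$ he introduced the sets $H_{\underline{\mu},N}(G) \subset G(L)$ on which the first $N$ powers of $b\sigma$ have prescribed Hodge points $\underline{\mu} = (\mu^1, \ldots, \mu^N)$. His main theorem \cite[thm.~4.7]{Ne} says that $\nu$ is constant on $H_{\underline{\mu},N}(G)$ as soon as $N$ is large in terms of $G$ and $\mu^1$.

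The proof in \cite{Ne} first treats a well-chosen representative of each $\sigma$-conjugacy class. The finiteness theorem of Rapoport and Zink in the Bruhat--Tits building \cite[thm.~1.4]{RZ} is then used to bound an element which $\sigma$-conjugates this representative to $b$. Finally, two inequalities for the Hodge point of a product carry the estimate over to $b$. Cornut and Nicole \cite{CN} have given a geometric proof of the finiteness theorem, but we know of no earlier proof of Neupert's theorem for general $G$ which avoids it.

The purpose of this note is to give such a proof. We look at only one number at a time, the smallest slope of $b\sigma$ in a representation of dimension $n$. Up to a bounded error, $N$ times this number can be read off from $\mu^N$. As its denominator is at most $n$, it is determined exactly when $N$ is large. Finitely many such numbers determine $\nu(b)$.

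Section \ref{sec:def} recalls the definitions. Section \ref{sec:GLn} proves the estimate for the smallest slope. This inequality is a form of Katz's basic slope estimate \cite[\S1.4]{Ka}, which is the earlier work closest to our method; we derive it directly from a linear dependence among $n+1$ vectors. Section \ref{sec:general} deduces the theorem for all $G$. The device of testing Newton points on representations is borrowed from Kottwitz \cite{Ko} and Rapoport and Richartz \cite[\S2]{RR}. Apart from the existence of irreducible representations with given lowest weight, we quote only the facts which underlie the definitions of $\mu$ and $\nu$. Section \ref{sec:explicit} is not needed for the proof. There we discuss the size of the bound and disprove \cite[conj.~4.8]{Ne}, which predicts a bound independent of $\mu^1$.

\section{Definitions}\label{sec:def}

\subsection{Setting}

We work in the generality of \cite{Ne} and use this notation:
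\begin{itemize}
\item $F$ a finite extension of $\Q_p$ with uniformizer $\pi$, and $\Gamma = \mathrm{Gal}(\overline{F}/F)$
\item $L$ the composite of $F$ and $\mathrm{Frac}(W(k))$, for $k$ algebraically closed of characteristic $p$
\item $\sigma$ the Frobenius of $L/F$, and $\val$ the valuation of $\overline{L}$ with $\val(\pi) = 1$
\item $G$ a connected reductive group over $F$
\item $G(O_L) \subset G(L)$ the stabilizer of a special vertex $\Lambda_0$ of the extended building of $G$ over $L$
\item $T \subset G_L$ the centralizer of a maximal $L$-split torus whose apartment contains $\Lambda_0$; it is a maximal torus, as $G_L$ is quasi-split by Steinberg's theorem \cite{St}
\item $\Omega$ the absolute Weyl group of $T$, and $\X = X_*(T)_{\Q}/\Omega$.
\end{itemize}
The set $\X$ is the set of geometric conjugacy classes of rational cocharacters of $G$. Thus it does not depend on $T$, and $\Gamma$ acts on it.

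The valuation of a vector or a matrix means the least valuation of its entries. It satisfies the ultrametric inequality and $\val(AB) \geq \val(A) + \val(B)$. For $b \in G(L)$ or $b \in GL_n(L)$ we put
\[b_N = b\,\sigma(b) \cdots \sigma^{N-1}(b), \qquad \text{so that} \qquad (b\sigma)^N = b_N \sigma^N.\]

\subsection{Hodge points, Newton points and their strata}\label{subsec:points}

Let $A \in GL_n(L)$ and $\Phi = A\sigma$. By the Dieudonn\'e--Manin classification (cf. \cite[\S3]{Ko}), $L^n$ is a direct sum of subspaces with bases of the form $e, \Phi e, \ldots, \Phi^{r-1}e$, where $\Phi^r e = \pi^h e$. Each summand contributes $r$ slopes equal to $h/r$. Hence the slopes $\lambda_1, \ldots, \lambda_n$ of $\Phi$ have denominators at most $n$, and for $s = n!$ there is a basis $e_1, \ldots, e_n$ of $L^n$ with
\begin{equation}\label{eq:DM}
\Phi^s e_j = \pi^{s\lambda_j} e_j.
\end{equation}

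The Newton point $\nu(b)$ of $b \in G(L)$ is the class of the rational cocharacter which induces the slope grading of $\rho(b)\sigma$ for every representation $\rho: G \to GL_n$ defined over $F$. It lies in $\X^\Gamma$ (cf. \cite[\S4]{Ko}, \cite[\S1]{RR}).

The group $G(O_L)$ is bounded, i.e. the valuation of its elements in any given representation is bounded below, and one has the Cartan decomposition $G(L) = G(O_L)\,T(L)\,G(O_L)$ (cf. \cite[\S\S3.2, 3.3]{Ti}). For $z \in T(L)$ and $g \in G(O_L)\,z\,G(O_L)$, the Hodge point $\mu(g) \in \X$ is the class of the element $x \in X_*(T)_{\Q}$ given by
\[\langle \chi, x \rangle = \val(\chi(z)) \qquad \text{for all } \chi \in X^*(T).\]
In particular $\mu(g^{-1}) = -\mu(g)$.

\begin{definition}[{cf. \cite[\S2.3]{Ne}}]
The Newton strata are the fibers of $\nu: G(L) \to \X$. The refined Hodge stratum attached to $\underline{\mu} = (\mu^1, \ldots, \mu^N) \in \X^N$ is
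\[H_{\underline{\mu},N}(G) = \{b \in G(L) \mid \mu(b_i) = \mu^i \text{ for } 1 \leq i \leq N\}.\]
\end{definition}

\begin{definition}
Let $\rho$ be a non-zero representation of $G$ over $\overline{F}$ and let $x \in \X$. Put
\[m_\rho(x) = \min_\chi \langle \chi, x \rangle, \qquad \delta_\rho(x) = -m_\rho(x) - m_\rho(-x),\]
where $\chi$ runs through the weights of $\rho$.
\end{definition}

So $m_\rho(x)$ is the smallest weight of $\rho \circ x$, and $\delta_\rho(x) \geq 0$ is the difference between its largest and its smallest weight. If $\rho$ is defined over $F$, then $m_\rho(\nu(b))$ is the smallest slope of $\rho(b)\sigma$.

\section{The smallest slope for $G = GL_n$}\label{sec:GLn}

The idea is to rescale the iterates of a vector by the smallest slope, and to show that the least valuation then occurs among the first $n$ of them.

\begin{proposition}[{cf. \cite[\S1.4]{Ka}}]\label{prop:slope}
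Let $A \in GL_n(L)$, let $\lambda$ be the smallest slope of $\Phi = A\sigma$ and put $\Delta = -\val(A) - \val(A^{-1})$. Then for all $N \geq 1$
\[0 \leq N\lambda - \val(A_N) \leq (n-1)\Delta.\]
\end{proposition}

\begin{proof}
Every $x \in L^n$ satisfies
\[\val(\Phi^N x) \geq \val(A_N) + \val(x), \qquad \val(\Phi^{-1}x) \geq \val(A^{-1}) + \val(x).\]
Apply each of these $s$ times, starting from a vector $e_j$ in \eqref{eq:DM} with $\lambda_j = \lambda$. This gives $N\lambda \geq \val(A_N)$ and $-\lambda \geq \val(A^{-1})$. So the left inequality holds, and $0 \leq \lambda - \val(A) \leq \Delta$.

For the right inequality let $x$ be a standard basis vector of $L^n$ and put
\[a_i = \val(\Phi^i x) - i\lambda \qquad (i \geq 0).\]
These numbers lie in $\frac 1s \Z$. They are bounded below, because by \eqref{eq:DM} the operator $\pi^{-s\lambda}\Phi^s$ maps the lattice $\bigoplus_j O_L e_j$ into itself. Let $t$ be the \emph{first} index at which $a_i$ is minimal. We claim that $t < n$.

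Choose a non-trivial linear relation $\sum_{i=0}^n \alpha_i \Phi^i x = 0$ over $L$, and let $d$ be the \emph{last} index at which $\val(\alpha_i) + i\lambda$ is minimal. Suppose that $t \geq d$. Applying $\Phi^{t-d}$ gives
\[\sum_{i=0}^n \sigma^{t-d}(\alpha_i)\, \Phi^{t-d+i}x = 0,\]
and the $i$-th term of this sum has valuation
\[\bigl(\val(\alpha_i) + i\lambda\bigr) + a_{t-d+i} + (t-d)\lambda.\]
The first two summands are both minimal at $i = d$. The first is strictly larger for $i > d$, and the second is strictly larger for $i < d$. Hence exactly one term has least valuation, and the sum cannot vanish. This contradiction shows $t < d \leq n$.

It follows that
\[\val(\Phi^N x) - N\lambda = a_N \geq a_t \geq -t(\lambda - \val(A)) \geq -(n-1)\Delta.\]
As $x$ runs through the standard basis, $\Phi^N x$ runs through the columns of $A_N$. This proves the right inequality.
\end{proof}

\begin{remark}
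The choice of extremal indices imitates the usual proof of Gauss's lemma. The principle that $n$ iterates suffice is familiar in the form of a statement about lattices, cf. \cite[lemma 9]{Zi}.
\end{remark}

\section{Refined Hodge strata and Newton points for general $G$}\label{sec:general}

\subsection{Passing to representations}

A bounded error is harmless for us. Therefore the representations need not be compatible with $\Lambda_0$ in any way.

\begin{lemma}\label{lem:hodge}
For each representation $\rho: G \to GL_n$ over $F$ there is a constant $c_\rho \geq 0$ such that
\[|\val(\rho(g)) - m_\rho(\mu(g))| \leq c_\rho \qquad \text{for all } g \in G(L).\]
\end{lemma}

\begin{proof}
Fix $P \in GL_n(\overline{L})$ such that $P^{-1}\rho(T)P$ is diagonal. Write $g = g_1 z g_2$ with $g_1, g_2 \in G(O_L)$ and $z \in T(L)$. Then $\rho(g) = U_1 D U_2$ with $U_1 = \rho(g_1)P$, $D = P^{-1}\rho(z)P$ and $U_2 = P^{-1}\rho(g_2)$. The diagonal entries of $D$ are the values at $z$ of the weights of $\rho$, so $\val(D) = m_\rho(\mu(g))$. Since $G(O_L)$ is bounded, there is a $c_\rho \geq 0$ independent of $g$ such that $U_1^{\pm 1}$ and $U_2^{\pm 1}$ have valuation at least $-c_\rho/2$. Thus $\val(\rho(g)) \geq \val(D) - c_\rho$ and $\val(D) \geq \val(\rho(g)) - c_\rho$.
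\end{proof}

\begin{lemma}\label{lem:separate}
There is a finite set $\R$ of representations of $G$ over $F$ such that the functions $m_\rho$ with $\rho \in \R$ separate the points of $\X^\Gamma$.
\end{lemma}

\begin{proof}
Fix a set of positive roots and a basis of $X^*(T)_{\Q}$ consisting of antidominant characters $\chi_j$. Let $\tau_j$ be the irreducible representation over $\overline{F}$ with lowest weight $\chi_j$. Its other weights arise from $\chi_j$ by adding positive roots. So $m_{\tau_j}(x) = \langle \chi_j, \tilde{x} \rangle$, where $\tilde{x}$ is the dominant representative of $x$. Hence the $m_{\tau_j}$ separate the points of $\X$.

Realize $\tau_j$ on a vector space over a finite Galois extension $E$ of $F$. Viewing this space as an $F$-vector space, we get a representation $\rho_j$ of $G$ over $F$. Over $\overline{F}$ it is a direct sum of conjugates ${}^\gamma\tau_j$ with $\gamma \in \Gamma$. As $m_{{}^\gamma\tau_j}(x) = m_{\tau_j}(\gamma^{-1}x)$, we have $m_{\rho_j} = m_{\tau_j}$ on $\X^\Gamma$. So we may take $\R = \{\rho_j\}_j$.
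\end{proof}

\subsection{The main theorem}

Fix $\R$ and the constants $c_\rho$. They depend only on $G$ and $\Lambda_0$.

\begin{theorem}\label{thm:main}
For a Hodge point $\mu^1$ put
\[C' = \max_{\rho \in \R}\, (\dim \rho)^3 \bigl(\delta_\rho(\mu^1) + 2c_\rho\bigr).\]
Let $N > C'$. If $b, b' \in G(L)$ satisfy $\mu(b) = \mu(b') = \mu^1$ and $\mu(b_N) = \mu(b'_N)$, then $\nu(b) = \nu(b')$. In particular, for all $N > C'$ and all $\underline{\mu} \in \X^N$ with first entry $\mu^1$, the set $H_{\underline{\mu},N}(G)$ is contained in a single Newton stratum.
\end{theorem}

\begin{proof}
Let $\rho \in \R$ and write $n = \dim \rho$, $c = c_\rho$ and $\delta = \delta_\rho(\mu^1)$. Put $\lambda = m_\rho(\nu(b))$ and $\lambda' = m_\rho(\nu(b'))$. We apply Proposition \ref{prop:slope} to $A = \rho(b)$. The smallest slope of $A\sigma$ is $\lambda$, and $A_N = \rho(b_N)$ because $\rho$ is defined over $F$. Lemma \ref{lem:hodge} for $b$ and $b^{-1}$ gives $\Delta \leq \delta + 2c$. Using the same lemma for $b_N$, we obtain
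\[-c \leq N\lambda - m_\rho(\mu(b_N)) \leq (n-1)(\delta + 2c) + c.\]
The same bounds hold for $b'$ and $\lambda'$. Since $\mu(b_N) = \mu(b'_N)$, subtraction yields
\begin{equation}\label{eq:gap}
|\lambda - \lambda'| \leq \frac{n(\delta + 2c)}{N}.
\end{equation}
The right hand side is less than $1/n^2$. But $\lambda$ and $\lambda'$ have denominators at most $n$, so they are equal. This holds for every $\rho \in \R$, and Lemma \ref{lem:separate} gives $\nu(b) = \nu(b')$.
\end{proof}

\section{The bound for some explicit groups}\label{sec:explicit}

In this section $G = GL_n$ and $\Lambda_0$ is the standard lattice. We write Hodge and Newton points as decreasing tuples. By the theory of elementary divisors, the sum of the $r$ smallest entries of $\mu(g)$ is the least valuation of an $r \times r$ minor of $g$.

\subsection{An upper bound for $GL_n$}

\begin{proposition}\label{prop:upper}
For $G = GL_n$ and $\mu^1 = (\mu_1, \ldots, \mu_n)$, the conclusion of Theorem \ref{thm:main} holds with $C' = 2^{n-1}n^3(\mu_1 - \mu_n)$.
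\end{proposition}

\begin{proof}
Use the representations $\rho = \bigwedge^r$ for $1 \leq r \leq n$. Here $m_\rho$ is the sum of the $r$ smallest entries, so these functions separate the points of $\X$. We may take $c_\rho = 0$, and $\delta_\rho(\mu^1) \leq r(\mu_1 - \mu_n)$. As $r\binom{n}{r} \leq 2^{n-1}n$, the estimate \eqref{eq:gap} shows that $m_\rho(\nu(b))$ and $m_\rho(\nu(b'))$ differ by less than $1/n^2$ when $N > C'$. Each of them is an integer plus an integral multiple of one slope of $b\sigma$ or $b'\sigma$, and so has denominator at most $n$. Hence they are equal.
\end{proof}

\subsection{A lower bound for $GL_5$}

\begin{proposition}\label{prop:lower}
Let $N \geq 1$ and put
\[\mu^i = (3N + 3i,\ 3N,\ 0,\ -3N,\ -3N - 3i) \qquad (1 \leq i \leq N).\]
Then both $(3,1,0,-1,-3)$ and $(3,2,0,-2,-3)$ occur as Newton points on $H_{\underline{\mu},N}(GL_5)$.
\end{proposition}

\begin{proof}
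Let $a \in \{1,2\}$ and $y = \pi^{-3N}$. Writing $E_{jl}$ for the matrix units, put
\[u = 1 + y(E_{21} + E_{23} + E_{43} + E_{45}), \qquad z = \diag(\pi^{-3}, \pi^{-a}, 1, \pi^a, \pi^3), \qquad b = uzu^{-1}.\]
These matrices are fixed by $\sigma$. Thus $\nu(b) = (3,a,0,-a,-3)$ and $b_i = uz^iu^{-1}$. Let $1 \leq i \leq N$ and write $z^i = \diag(x_1, \ldots, x_5)$. Then
\[b_i = \begin{pmatrix}
x_1 & 0 & 0 & 0 & 0 \\
y(x_1 - x_2) & x_2 & y(x_3 - x_2) & 0 & 0 \\
0 & 0 & x_3 & 0 & 0 \\
0 & 0 & y(x_3 - x_4) & x_4 & y(x_5 - x_4) \\
0 & 0 & 0 & 0 & x_5
\end{pmatrix}.\]
The second row has valuation $-3N - 3i$, and every other row has valuation at least $-3N$. So all $2 \times 2$ minors have valuation at least $-6N - 3i$. The minor $y^2(x_1 - x_2)(x_3 - x_4)$, formed from rows $2, 4$ and columns $1, 3$, attains this value. Therefore the two smallest entries of $\mu(b_i)$ are $-3N - 3i$ and $-3N$.

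The permutation matrix of $j \mapsto 6 - j$ commutes with $u$ and conjugates $z$ into $z^{-1}$. So it conjugates $b_i$ into its inverse, and the entries of $\mu(b_i)$ are symmetric about $0$. Hence $\mu(b_i) = \mu^i$ for both values of $a$.
\end{proof}

\begin{remark}
i) Since $N$ is arbitrary, no constant depending only on $G = GL_5$ can replace $C'$ in Theorem \ref{thm:main}. This disproves \cite[conj.~4.8]{Ne}. Adding an identity block gives the same conclusion for $GL_n$ with $n \geq 5$. For $GL_2$ the conjecture is true by \cite[prop.~5.1]{Ne}.

ii) In Proposition \ref{prop:lower} the extreme entries of $\mu^1$ differ by $6N + 6$. For fixed $n \geq 5$, the bound in Proposition \ref{prop:upper} is therefore optimal as a function of $\mu_1 - \mu_n$, up to a constant factor.
\end{remark}

\begin{thebibliography}{AG}
\bibitem[AG]{AG} F. Andreatta, E. Z. Goren, \emph{Geometry of Hilbert modular varieties over totally ramified primes}, Int. Math. Res. Not. 2003, no. 33.
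\bibitem[CN]{CN} C. Cornut, M.-H. Nicole, \emph{Cristaux et immeubles}, arXiv:1206.2963.
\bibitem[GO]{GO} E. Z. Goren, F. Oort, \emph{Stratifications of Hilbert modular varieties}, J. Algebraic Geom. 9 (2000), 111--154.
\bibitem[Ka]{Ka} N. M. Katz, \emph{Slope filtration of $F$-crystals}, Ast\'erisque 63 (1979), 113--164.
\bibitem[Ko]{Ko} R. E. Kottwitz, \emph{Isocrystals with additional structure}, Compositio Math. 56 (1985), 201--220.
\bibitem[Ne]{Ne} S. Neupert, \emph{A refinement of the Hodge stratification for connected reductive groups}, arXiv:1307.4919.
\bibitem[RR]{RR} M. Rapoport, M. Richartz, \emph{On the classification and specialization of $F$-isocrystals with additional structure}, Compositio Math. 103 (1996), 153--181.
\bibitem[RZ]{RZ} M. Rapoport, Th. Zink, \emph{A finiteness theorem in the Bruhat--Tits building: an application of Landvogt's embedding theorem}, Indag. Math. (N.S.) 10 (1999), 449--458.
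\bibitem[St]{St} R. Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES 25 (1965), 49--80.
\bibitem[Ti]{Ti} J. Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. 33, part 1 (1979), 29--69.
\bibitem[Zi]{Zi} Th. Zink, \emph{On the slope filtration}, Duke Math. J. 109 (2001), 79--95.
\end{thebibliography}

\end{document}
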